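\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MC}{\mathcal{C}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{thma}{Theorem \ref{T:main}}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The smallest Haken Coxeter polyhedron via Gauss--Bonnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Atkinson and Rafalski that the
Lambert cube has the least volume among Haken hyperbolic Coxeter polyhedra.
It rests on a single inequality, which bounds volume from below by a sum over
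vertices.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

The orientable hyperbolic $3$--manifold and $3$--orbifold of least volume are
known \cite{GMM,GM,MM}, and one can ask for the minimum within a given
topological class. For Coxeter polyhedra, two classes come from Dunbar's
decomposition \cite{Dunbar}, which cuts a polyhedron along totally geodesic
triangles into \emph{small} pieces and \emph{Haken} pieces. Rafalski showed
that the small pieces are the generalized tetrahedra \cite{Raf}. Atkinson and
Rafalski then found the Haken polyhedron of least volume \cite{AR}.

We give a new proof of their result:

\begin{theorem}[Atkinson--Rafalski]\label{T:main}
Every Haken hyperbolic Coxeter polyhedron has volume at least that of the
Lambert cube $\MC$, and equality holds only for $\MC$.
\end{theorem}

Here $\MC$ is the hyperbolic cube with dihedral angle $\pi/3$ along three
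pairwise skew edges and $\pi/2$ along the other nine. Kellerhals's formula
\cite{Kel} gives $\Vol(\MC)=0.324423\ldots<1/3$. Polyhedra have finite volume
but need not be compact. In the definition of Haken we take essential
$2$--suborbifolds to be closed. If they may run out into a cusp, the statement
acquires exactly three exceptions, all square pyramids; see
Remark~\ref{R:pyramids}.

The proof in \cite{AR} increases dihedral angles and studies the geometric
decomposition of the associated right-angled orbifold. It draws on Atkinson's
volume bounds and his determination of the smallest prisms \cite{Atk}, on
theorems of Agol--Storm--Thurston \cite{AST} and Inoue \cite{Inoue}, on
Miyamoto's inequality \cite{Miy} with an estimate for return paths, and on
volumes computed by machine. Egorov has recently followed a similar plan for
equiangular polyhedra \cite{Egorov}.

We use none of these tools. Our idea is to apply the Gauss--Bonnet theorem to
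the surface at distance $t$ inside the boundary of the polyhedron. This bounds
the volume by the angle defects at the corners of the surface. For
$\sinh^2t<1/23$ the defects can be estimated from the dihedral angles alone.
The resulting inequality gives volume greater than $1/3$ except for a few
cubes that differ from $\MC$ only in their three acute angles. Andreev's
existence theorem and Schl\"afli's formula are needed only to compare these
cubes with $\MC$.

Estimating volume by collars of totally geodesic boundary goes back to Kojima
and Miyamoto \cite{KM,Miy}, and lower bounds linear in the number of vertices
to Atkinson \cite{Atk}. Inner parallel surfaces are a classical device of
convex geometry, and our count of overlapping collars is the nerve method
familiar for unions of balls \cite{Edel}. The final division of cubes into
four patterns is taken from \cite{AR}.

Section~\ref{S:background} translates the Haken condition into combinatorics.
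Section~\ref{S:volumes} contains the volume inequality, and
Section~\ref{S:proof} deduces Theorem~\ref{T:main} from it.

\section{Background and Definitions}\label{S:background}

This section fixes notation and attaches a labeled trivalent graph to each
Haken polyhedron.

Let $\PP\subset\HH^3$ be a Coxeter polyhedron of finite volume. An edge with
dihedral angle $\pi/m$ has \emph{label} $m$. Vertices are trivalent or
quadrivalent, and a quadrivalent vertex is ideal, with four labels $2$. Two
faces are \emph{adjacent} if they share an edge.

In the hyperboloid model, let $n_F$ be the inward unit normal of the face $F$.
The distance $d_F(x)$ from $x\in\PP$ to the plane of $F$ satisfies
$\sinh d_F(x)=\ip{x}{n_F}$. As in any convex polyhedron, any three normals are
linearly independent. For $F\neq G$ put $c_{FG}=-\ip{n_F}{n_G}$. Then
$c_{FG}=\cos(\pi/m)$ if $F$ and $G$ share an edge with label $m$. Otherwise
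$c_{FG}\geq1$, since the planes of non-adjacent faces of a Coxeter polyhedron
are disjoint \cite{Vin}, and $c_{FG}$ is the hyperbolic cosine of the distance
between the planes. In particular, $c_{FG}\geq1/2$ unless $F$ and $G$ are
perpendicular. The next fact is well known.

\begin{lemma}\label{L:perp}
Let $F,F'$ be non-adjacent faces. If $c_{FF'}>1$, the common perpendicular
segment of their planes lies in $\PP$, and in each face perpendicular to both.
If $c_{FF'}=1$, they meet at a quadrivalent vertex, which belongs to each face
perpendicular to both. In either case there are at most two such faces.
\end{lemma}

\begin{proof}
Put $c=c_{FF'}$. The segment, or the ideal point, is spanned by the
future-pointing vectors $-(n_F+cn_{F'})$ and $-(cn_F+n_{F'})$. Their products
with each $n_G$ are non-negative, and vanish if $G$ is perpendicular to $F$
and $F'$.
\end{proof}

We recall the terminology of \cite[Section 2]{AR} and \cite[Section 2]{Raf}.
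Doubling $\PP$ along its boundary gives an orientable orbifold $\MO_\PP$. A
\emph{prismatic $3$--circuit} consists of three pairwise adjacent faces with
no common vertex. The plane perpendicular to all three meets $\PP$ in a
compact triangle. If this triangle is a face, we call it a \emph{truncation
face}. Otherwise its double is an essential \emph{turnover} (a sphere with
three cone points) in $\MO_\PP$, and the Dunbar decomposition cuts $\PP$ along
it. The polyhedron is \emph{Haken} if no cut is made and $\MO_\PP$ contains a
closed essential $2$--suborbifold other than a turnover.

A hyperbolic triangle has at most one right angle, so truncation faces are
pairwise disjoint. Replacing each by the hyperideal vertex that it truncates
gives an abstract polyhedron $\widehat\PP$. We call $\PP$ a \emph{generalized
tetrahedron} or \emph{generalized pyramid} if $\widehat\PP$ is a tetrahedron
or a square pyramid. We call $\PP$ \emph{admissible} if it is neither, and
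each of its prismatic $3$--circuits surrounds a truncation face.

\begin{lemma}\label{L:haken}
Haken polyhedra are admissible.
\end{lemma}

\begin{proof}
This is Thurston's argument; see \cite[Proposition 13.5.2]{Thu} and
\cite[Section 3]{Raf}. Isotope a connected closed essential suborbifold, not a
turnover, so that it misses the truncation faces and meets $\partial\PP$ in as
few curves as possible. By an innermost disc argument it meets each copy of
$\PP$ in discs. So it consists of two discs with a common boundary $\gamma$,
and $\gamma$ does not just encircle a vertex of $\widehat\PP$. As shown in the
cited places, incompressibility forces $\gamma$ to meet each face in at most
one arc, and to cross the common edge of any two adjacent faces that it meets.
Thus $\gamma$ is a chordless cycle in the dual graph of $\widehat\PP$. For a
tetrahedron or a square pyramid, every such cycle encircles a vertex.
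\end{proof}

Admissibility is the only consequence of the Haken condition that we use. In
the $1$--skeleton of $\widehat\PP$, split each quadrivalent vertex into two
trivalent vertices joined by an edge with label $\infty$. Call the resulting
labeled plane graph $\Gamma$. Each splitting can be made in two ways, and both
create two vertices with labels $(2,2,\infty)$.

\begin{lemma}\label{L:graph}
If $\PP$ is admissible, the splittings can be chosen so that $\Gamma$ either
has at least ten vertices or is a cube. In the second case, each of the three
classes of parallel edges contains a label greater than $2$.
\end{lemma}

\begin{proof}
In the dual graph of $\widehat\PP$, every $3$--cycle bounds a region. A
splitting adds a diagonal to a quadrilateral region $FGF'G'$. Suppose that
both diagonals would destroy this property. Then $F,F'$ have a common neighbor
off the quadrilateral, and so do $G,G'$. By planarity these neighbors
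coincide. The four triangles so formed are regions, and $\widehat\PP$ is a
pyramid, contrary to assumption.

Adding diagonals one at a time, we therefore reach a triangulation with
$n\geq5$ vertices in which every $3$--cycle bounds a region. It has no vertex
of degree $3$, and it has $3n-6$ edges. So $n\geq6$, with equality only for
the octahedron. Its dual $\Gamma$ has $2n-4$ vertices.

If four parallel edges of the cube had label $2$, then two opposite faces
$G,G'$ would be perpendicular to two other opposite faces $F,F'$. By
Lemma~\ref{L:perp}, either $G$ and $G'$ share an edge or all four faces share
a quadrivalent vertex. In both cases one of the two pairs is adjacent in
$\Gamma$, a contradiction.
\end{proof}

\section{On parallel surfaces and volumes}\label{S:volumes}

The goal of this section is Proposition~\ref{P:volume}, which bounds
$\Vol(\PP)$ by a sum over the vertices of $\Gamma$. Throughout, $\PP$ is
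admissible and $\sigma=\sinh^2t$.

Put $d=\min_Fd_F$ and $S_t=\{x\in\PP: d(x)=t\}$ for $t>0$. This set is
compact, because $d$ tends to $0$ at the ideal vertices. The faces with
$d_F(x)=d(x)$ are the \emph{nearest faces} of $x$. At $x\in S_t$ their
distance functions have unit gradients
\begin{equation}\label{E:grad}
g_F=\frac{n_F+x\sinh t}{\cosh t},\qquad
\ip{g_F}{g_G}=\frac{\sigma-c_{FG}}{1+\sigma}.
\end{equation}
A \emph{corner} of $S_t$ is a point with at least three nearest faces. Its
\emph{defect} is $2\pi$ minus the total angle of $S_t$ there. By polar duality
this is the area of the spherical polygon spanned by the gradients. Euler's
formula for the area $\omega$ of a spherical triangle with sides $a_i$ is
$\cos(\omega/2)=(1+\sum\cos a_i)/\sqrt{2\prod(1+\cos a_i)}$. So if a corner
has three nearest faces, and the three numbers $c_{FG}$ are $c_1,c_2,c_3$, its
defect is $2\arccos f_t(c_1,c_2,c_3)$, where
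\[
f_t(c_1,c_2,c_3)=
\frac{(1+4\sigma-c_1-c_2-c_3)\sqrt{1+\sigma}}
{\sqrt{2\prod_i(1+2\sigma-c_i)}}.
\]
It is convenient to cap this quantity at $4\pi/3$. For labels
$p,q,r\in\{2,3,\dots,\infty\}$ define
\[
\omega_t(p,q,r)=2\arccos\max\Bigl\{-\tfrac12,\
f_t\bigl(\cos\tfrac\pi p,\cos\tfrac\pi q,\cos\tfrac\pi r\bigr)\Bigr\}.
\]
We write $\omega_t(v)$ for its value on the labels at a trivalent vertex $v$.

\begin{lemma}\label{L:omega}
The function $\omega_t$ is non-decreasing in each label. For finite $m$,
\[
\omega_t(2,2,m)\geq\pi-\frac\pi m-3\sigma\cot\frac{\pi}{2m},\qquad
\omega_t(2,3,3)\geq\pi-8\sqrt2\,\sigma .
\]
If $\sigma\leq1/23$, then $\omega_t(3,3,3)=4\pi/3$.
\end{lemma}

\begin{proof}
The derivative $\partial f_t/\partial c_1$ has the sign of $c_1-c_2-c_3-1$,
which is at most $0$ on $[0,1]^3$. For $\omega=\omega_t(2,2,m)$, put
$\theta=\pi/m$ and $k=1-\cos\theta$. Then
\[
\cot^2\frac\omega2
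=\frac{(k+4\sigma)^2(1+\sigma)}{(2-k)\bigl(k+(k+2)\sigma\bigr)}
\leq\frac{(k+3\sigma)^2}{(2-k)k}
=\Bigl(\tan\frac\theta2+\frac{3\sigma}{\sin\theta}\Bigr)^2,
\]
since the inequality reduces to $k(5-2k)\sigma^2+(18-7k)\sigma^3\geq0$. For
$\omega=\omega_t(2,3,3)$ we have
$\cot^2(\omega/2)=32\sigma^2(1+\sigma)/(1+10\sigma)\leq32\sigma^2$. Both
estimates follow because $\operatorname{arccot}$ lies above its tangent lines
on $[0,\infty)$. Finally, for $\sigma\leq1/23$,
\[
f_t(\tfrac12,\tfrac12,\tfrac12)
=-\frac{(1-8\sigma)\sqrt{1+\sigma}}{(1+4\sigma)^{3/2}}
\leq-\frac{15}{23}\Bigl(\frac{23}{27}\Bigr)^{3/2}<-\frac12.\qedhere
\]
\end{proof}

Define $\tau=0.207032\ldots$ by $\sinh^2\tau=1/23$, and assume from now on
that $0<t<\tau$. The \emph{collar} of a face $F$ is the convex set
$\{x\in\PP:d_F(x)\leq t\}$. A \emph{cluster} is a non-empty set of faces whose
collars have a common point. The following lemma explains the choice of
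$\tau$.

\begin{lemma}\label{L:key}
If a cluster contains two non-adjacent faces $F,F'$, then each of its other
faces is perpendicular to both.
\end{lemma}

\begin{proof}
Suppose that $x$ lies in the collars of $F,F',G$ and that, say,
$c_{F'G}\geq1/2$. The vector $y=9n_F+10n_{F'}+4n_G$ satisfies
\[
\ip yy\leq81+100+16-180-40=-23.
\]
The reverse Cauchy--Schwarz inequality gives
$\sqrt{23}\leq\ip xy\leq23\sinh t$, contrary to $t<\tau$.
\end{proof}

By admissibility, three pairwise adjacent faces meet at a trivalent vertex or
surround a truncation face. Four pairwise adjacent faces include a truncation
face, since $\widehat\PP$ is not a tetrahedron. With Lemmas~\ref{L:perp}
and~\ref{L:key}, this shows that a cluster has at most four faces, and that a
cluster of four is one of the following:
\begin{itemize}
\item[(E)] the two faces $G,G'$ along an edge, and two non-adjacent faces
$F,F'$ perpendicular to that edge at its ends;
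\item[(T)] a truncation face and its three neighbors;
\item[(Q)] the four faces at a quadrivalent vertex.
\end{itemize}
In types (E) and (T) the four normals are independent. Moreover:
\begin{itemize}
\item[($*$)] Three faces that do not meet at a trivalent vertex lie in at most
one cluster of four.
\end{itemize}
Indeed, they include a non-adjacent pair or surround a truncation face, and
either determines the cluster.

Suppose that the nearest faces of $x$ have independent normals but dependent
gradients. By \eqref{E:grad}, $x$ lies in the span of these normals, and this
span contains only one point of $\PP$ equidistant from the corresponding
planes. So this happens for finitely many $t$, which we discard. The normals
are dependent only in type (Q). Then $x$ lies on the axis of a cusp with
square cross-section, where four smooth pieces of $S_t$ meet symmetrically.
Thus $S_t$ is a closed piecewise smooth surface. Let $K(t)$ be the sum of the
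defects of its corners.

\begin{lemma}\label{L:GB}
$\displaystyle\Vol(\PP)\geq\frac12\int_0^\tau
\bigl(K(t)-2\pi\chi(S_t)\bigr)\,dt.$
\end{lemma}

\begin{proof}
Put $u=\tanh t$. The points of $S_t$ that have $F$ as a nearest face are the
points $y\cosh t+n_F\sinh t$ with $y$ in
\[
F_u=\{y\in F: h_G(y)\geq u\text{ for all }G\neq F\},\qquad
h_G(y)=\frac{\ip y{n_G}}{1+c_{FG}}.
\]
This parametrization multiplies lengths by $\cosh t$. So, up to scale, $S_t$
is glued from the regions $F_u$, which have curvature $-1$. Their total area
$A(t)$ is bounded, continuous and piecewise smooth.

The function $h_G$ is the restriction of a linear function to a hyperboloid,
so its Hessian is $h_G$ times the metric. Hence the curve $h_G=u$, as part of
$\partial F_u$, has geodesic curvature $-u/|\nabla h_G|$. As $u$ increases,
this curve moves into $F_u$ with speed $1/|\nabla h_G|$. The total geodesic
curvature of all the $\partial F_u$ is therefore
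$u\,dA/du=A'(t)\sinh t\cosh t$. The Gauss--Bonnet theorem for $S_t$ now reads
\[
K(t)-2\pi\chi(S_t)=A-A'\sinh t\cosh t=2A\cosh^2t-(A\sinh t\cosh t)'.
\]
Integrate over $(0,\tau)$. Since $A\cosh^2t$ is the area of $S_t$, the first
term on the right contributes at most $2\Vol(\PP)$. The second contributes
$-A(\tau)\sinh\tau\cosh\tau\leq0$.
\end{proof}

It remains to estimate the two terms of the integrand.

\begin{lemma}\label{L:chi}
$\chi(S_t)\leq2$.
\end{lemma}

\begin{proof}
Take the closures of the collars in the projective model. This creates no new
clusters. The union $U$ of these compact convex sets is a $3$--manifold
bounded by $S_t$ and the sphere $\partial\PP$, so $\chi(S_t)=2\chi(U)-2$. By
inclusion--exclusion, $\chi(U)=\sum(-1)^{|I|-1}$, summed over all clusters
$I$. We divide the clusters into three groups.

First take those whose faces have a common point, finite or ideal. Each face
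contributes $1$, each edge $-1$, each trivalent vertex $1$, and each
quadrivalent vertex $-2+4-1=1$. The total is $\chi(\partial\PP)=2$.

Next take those containing a pair $F,F'$ with $c_{FF'}>1$. A cluster contains
at most one such pair. If $\{F,F'\}$ is a cluster, the midpoint of the common
perpendicular lies in both collars, and in each face perpendicular to $F$ and
$F'$. So the clusters containing the pair are obtained by adding any set of
such faces. Together they contribute $-1$ if there is no such face, and $0$
otherwise.

The remaining clusters consist of the three neighbors of a truncation face
$T$, with or without $T$. Orthogonal projection to the plane of $T$ maps $\PP$
into $T$ and does not increase the distances to the three neighboring planes.
So these clusters occur in canceling pairs. Hence $\chi(U)\leq2$.
\end{proof}

\begin{lemma}\label{L:corners}
$K(t)\geq\sum_{v\in\Gamma}\omega_t(v)$.
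\end{lemma}

\begin{proof}
We find corners by moving inward from the vertices of $\PP$.

Place a quadrivalent vertex at infinity in the upper half-space, so that its
faces stand over the sides of a rectangle. Two points of the rectangle are
equidistant from both long sides and one short side. Descend the vertical line
over each until $d=t$. By ($*$), no further face becomes nearest on the way.
We obtain two corners of defect $\omega_t(2,2,\infty)$. For a square they
coincide, and the gradients span the union of the two spherical triangles, so
the total defect is the same.

From a trivalent vertex $v$ of $\PP$, follow the ray equidistant from its
three planes. If no fourth face becomes nearest before $d=t$, we reach a
corner of defect at least $\omega_t(v)$. Otherwise we reach a point $z$, with
$d(z)<t$, whose nearest faces form a cluster $J$ of type (E) or (T). We then
say that $J$ \emph{blocks} $v$.

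In that case, let $I$ consist of three faces of $J$ that do not meet at a
vertex. Leave $z$ along the geodesic equidistant from their planes, in the
direction in which the fourth plane of $J$ is farther away than they are. The
three planes have no common point, finite or ideal, so their common distance
stays positive and tends to infinity. By ($*$), no other face becomes nearest
before this distance reaches $t$. So $I$ is the set of nearest faces of a
corner. By ($*$) again, different clusters $J$ give different corners.

Suppose that $J$ has type (E), and put $c=c_{GG'}<1$ and $c'=c_{FF'}>1$. Then
$J$ blocks at most two vertices, the ends of its edge. It supplies two
corners, with nearest faces $\{F,F',G\}$ and $\{F,F',G'\}$. These make up for
the blocked vertices provided that $f_t(c',0,0)\leq f_t(c,0,0)$. With
$a=1+2\sigma-c$ and $a'=1+2\sigma-c'<a$, this inequality says
\[
\frac{a'+2\sigma}{\sqrt{a'}}\leq\frac{a+2\sigma}{\sqrt a},
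\qquad\text{or equivalently}\qquad aa'-4\sigma^2\geq0 .
\]
Now $aa'-4\sigma^2$ is an affine function of $\sigma$, negative at $\sigma=0$.
It is non-negative at $\sigma=\sinh^2d(z)$, by \eqref{E:grad} and the
Cauchy--Schwarz inequality for $g_F+g_{F'}$ and $g_G+g_{G'}$ at $z$. Hence it
is non-negative at $\sigma=\sinh^2t$, as required.

We have now accounted for all vertices of $\Gamma$ except those that come from
truncation faces. Let $v$ come from the truncation face $T$. If the cluster of
$T$ and its neighbors blocks a vertex, it supplies a corner whose nearest
faces are the three neighbors, and whose defect is at least $\omega_t(v)$. If
not, each of the three vertices of $T$ has received a corner. By
Lemma~\ref{L:omega}, their total defect is at least
$3(\pi/2-3/23)>4\pi/3\geq\omega_t(v)$.
\end{proof}

The last three lemmas combine to give our volume bound.

\begin{proposition}\label{P:volume}
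If $\PP$ is admissible, then
\[
\Vol(\PP)\geq\sum_{v\in\Gamma}w(v)-2\pi\tau,
\qquad\text{where}\quad w(v)=\frac12\int_0^\tau\omega_t(v)\,dt.
\]
If in addition $\PP$ is compact and has no truncation face, then $\tau$ may be
replaced by any positive number that is at most half the least distance
between non-adjacent faces.
\end{proposition}

\begin{proof}
Insert Lemmas~\ref{L:chi} and~\ref{L:corners} in Lemma~\ref{L:GB}. The value
of $\tau$ was used only in Lemma~\ref{L:key} and in the estimate for
truncation faces. In the second situation no cluster contains two non-adjacent
faces, so Lemma~\ref{L:key} holds vacuously.
\end{proof}

We have $2\pi\tau<1.301$ and
$\int_0^\tau\sigma\,dt=\frac12(\sqrt{24}/23-\tau)=0.002983\ldots$. By
Lemma~\ref{L:omega}, the weight $w$ is non-decreasing in each label and
exceeds the following values:
\begin{equation}\label{E:table}
\begin{array}{c|cccccc}
\text{labels}&(2,2,2)&(2,2,3)&(2,2,4)&(2,2,5)&(2,3,3)&(3,3,3)\\ \hline
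w&0.158&0.209&0.233&0.246&0.308&0.433
\end{array}
\end{equation}

\section{Proof of the Main Theorem}\label{S:proof}

The proof consists of adding up the weights in \eqref{E:table}. It applies to
every admissible polyhedron.

\begin{thma}
Every Haken hyperbolic Coxeter polyhedron has volume at least that of the
Lambert cube $\MC$, and equality holds only for $\MC$.
\end{thma}

\begin{proof}
By Lemma~\ref{L:haken}, it suffices to consider an admissible $\PP$ with
$\Vol(\PP)<1/3$. Choose $\Gamma$ as in Lemma~\ref{L:graph}. Let $V$ be its
number of vertices, which is even, and let $k$ be its number of \emph{acute}
edges, those with label greater than $2$. By \eqref{E:table}, a vertex on $j$
acute edges has weight at least $0.158+0.05j$. Proposition~\ref{P:volume}
gives
\[
\Vol(\PP)>0.158\,V+0.1\,k-1.301 .
\]
The right side is at least $0.363$ if $V\geq12$, if $V=10$ and $k\geq1$, or if
$V=8$ and $k\geq4$. If $V=10$ and $k=0$, then $\PP$ is compact and
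right-angled, with seven faces and fifteen edges. This is impossible, since
each face would have at least five sides.

So $\Gamma$ is a cube with exactly three acute edges, one in each parallel
class. There are four patterns.

\emph{The acute edges share a vertex.} Then
\[
\Vol(\PP)>0.433+3(0.209)+4(0.158)-1.301=0.391.
\]

\emph{They form a path of length three.} Then
\[
\Vol(\PP)>2(0.308)+2(0.209)+4(0.158)-1.301=0.365.
\]

\emph{Two of them meet, and the third is disjoint from both.} Each has an end
that lies on no other acute edge. So if some label is at least $4$, then
\[
\Vol(\PP)>0.308+0.233+3(0.209)+3(0.158)-1.301=0.341.
\]
Otherwise all three labels are $3$, and $\PP$ is a compact cube. Name the
pairs of opposite faces $X,X'$ and $Y,Y'$ and $Z,Z'$, so that the acute edges
are $X\cap Y$, $X\cap Z$ and $Y'\cap Z'$. Put $x=c_{XX'}$, $y=c_{YY'}$ and
$z=c_{ZZ'}$. Any five normals are dependent. So are those of $Y,Y',Z,Z'$,
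which are orthogonal to $n_{X'}$. The vanishing of the Gram determinants of
$\{X',X,Y,Y',Z'\}$, $\{X',X,Z,Z',Y'\}$ and $\{Y,Y',Z',Z\}$ gives
\[
(x^2-1)(y^2-\tfrac34)=(x^2-1)(z^2-\tfrac34)=\tfrac3{16},\qquad
(y^2-1)(z^2-1)=\tfrac14 .
\]
Hence $y^2=z^2=3/2$ and $x^2=5/4$, and opposite faces are at distance at least
$\cosh^{-1}(\sqrt5/2)>0.48$. We may therefore use $0.24$ in place of $\tau$ in
Proposition~\ref{P:volume}. There are three vertices $(2,2,2)$, four vertices
$(2,2,3)$ and one vertex $(2,3,3)$. Since $\int_0^{0.24}\sigma\,dt<0.0047$,
Lemma~\ref{L:omega} gives
\[
\Vol(\PP)\geq\frac12\int_0^{0.24}
\Bigl(\frac{7\pi}6-\bigl(9+12\sqrt3+8\sqrt2\bigr)\sigma\Bigr)dt>0.343 .
\]

\emph{They are pairwise disjoint, and hence skew.} If some label is at least
$5$, then
\[
\Vol(\PP)>2(0.246)+4(0.209)+2(0.158)-1.301=0.343.
\]

All of these bounds exceed $1/3$. So $\PP$ is a compact cube with label $3$ or
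$4$ on each of three pairwise skew edges, and label $2$ elsewhere. By
Andreev's theorem \cite{And,RHD}, any three angles $\theta_i\in(0,\pi/2)$ on
these edges, with right angles elsewhere, are realized by a unique cube. In
this family Schl\"afli's formula \cite{Mil} reads
$d\Vol=-\frac12\sum\ell_i\,d\theta_i$, where $\ell_i>0$ are the lengths of the
three edges. Increasing the angles of $\PP$ on these edges to $\pi/3$ shows
that $\Vol(\PP)\geq\Vol(\MC)$, with equality only if $\PP=\MC$.
\end{proof}

\begin{remark}\label{R:pyramids}
Suppose that essential $2$--suborbifolds are allowed to run out into cusps. By
\cite[Theorem 1.1]{Raf}, the Haken polyhedra are then the admissible ones
together with the generalized pyramids, which are not discussed in \cite{AR}.
Komori and Umemoto list the volumes of the $33$ untruncated Coxeter pyramids
\cite{KU}. Three of these are smaller than $\Vol(\MC)$, approximately
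$0.1527$, $0.2510$ and $0.3053$, and the rest are larger.

These three are the only exceptions, because a pyramid with a truncation face
has volume greater than $1/3$. To see this, put the apex at infinity in the
upper half-space and the base on the unit hemisphere. A truncated vertex with
labels $(2,p,q)$ may be taken to lie over
$v=(a,b)=(\cos\frac\pi p,\cos\frac\pi q)$. Here $\rho=a^2+b^2-1>0$, which
forces $ab\geq\cos\frac\pi3\cos\frac\pi7>0.45$. Over $R=[0,a]\times[0,b]$ the
polyhedron is the region above the height $h$ given by
$h(x)^2=1-|x|^2+2\max\{0,x\cdot v-1\}$. The mean of $h^2$ over $R$ is
$\frac23-\frac\rho3+\frac{\rho^3}{3a^2b^2}$, which is at most $\frac23$ since
$\rho\leq ab$. By Jensen's inequality, the volume is at least
$\int_R(2h^2)^{-1}\,dx\geq\frac34ab>\frac13$.
\end{remark}

\end{document}
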